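\documentclass[10pt]{article}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\def\proof{\noindent{\bf Proof. }}
\def\fin{{$\hfill\square$}\medskip}
\def\Z{{\mathcal{Z}}}
\def\H{{\mathcal{H}}}
\def\K{{\mathcal{K}}}
\def\L{{\mathcal{L}}}
\def\P{{\mathcal{P}}}
\def\S{{\mathcal{S}}}
\def\D{{\mathcal{D}}}
\def\N{{\bf N}}
\def\F{{\bf F}}
\def\ba{{\bf a}}
\def\bz{{\bf z}}
\def\rz{{\mathbb{R}}}
\def\cz{{\mathbb{C}}}
\def\nz{{\mathbb{N}}}
\def\d{{\rm d}}
\def\Tr{{\rm Tr}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\newcommand{\sn}[1]{[\![\,#1\,]\!]}
\newcommand{\sym}[1]{{\textstyle\bigvee^{#1}}\Z}

\begin{document}
\title{Mean field propagation of Wigner measures\\
by an operator-valued Hartree equation}
\author{Claude}
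\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ammari and Nier on the mean field
propagation of Wigner measures and reduced density matrices for general
bosonic states. After a cut-off in the number of particles, the annihilation
field is a bounded operator which solves the Hartree equation exactly.
Multiplication by the classical flow, on the $L^2$ space of the Wigner
measure, is a second solution. The assumptions imply that the first solution
converges $*$-strongly to the second at time zero, and Gronwall's lemma
extends this to all times. No symbolic calculus, perturbation series, or
uniqueness theorem for a Liouville equation or a hierarchy is needed.
\end{abstract}

\section{Introduction}
We start with the setting and the theorem of \cite{AN11} to be proved. The
definitions are collected in Section~\ref{se.init}.

Let $\Z\neq\{0\}$ be a separable complex Hilbert space and let
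$\H=\oplus_{n\geq0}\sym{n}$ be its symmetric Fock space. The small parameter
$\eps$ is placed in the commutation relations,
$[a(f),a^*(g)]=\eps\la f,g\ra$, and the number operator $\N$ equals $\eps n$
on $\sym{n}$. Given a self-adjoint operator $A$ on $\Z$ and bounded
self-adjoint operators $\tilde Q_j$ on $\sym{j}$, set
$$
H_\eps=\d\Gamma(A)+Q^{Wick}\,,\qquad
Q(z)=\sum_{j=2}^r\la z^{\otimes j},\tilde Q_jz^{\otimes j}\ra\,.
$$
A normal state $\varrho_\eps$ evolves into
$\varrho_\eps(t)=U(t)\varrho_\eps U(t)^*$, where
$U(t)=e^{-i\frac t\eps H_\eps}$. The limit $\eps\to0$ is governed by the
flow $\F_t$ of the Hartree equation
\begin{equation}\label{eq.hartree}
i\partial_tz_t=Az_t+\partial_{\bar z}Q(z_t)\,.
\end{equation}

For coherent or factorized data this goes back to Hepp \cite{Hep}, Ginibre
and Velo \cite{GV} and Spohn \cite{Spo}, and Pickl \cite{Pic} gave a short
argument for condensates. Ammari and Nier \cite{AN08,AN09,AN11} treated
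general states by means of Wigner measures, which are probability measures on
$\Z$. Their proof in \cite{AN11} combines the Weyl and Wick calculi, a moment
problem, an extraction valid for all times, and a short time series of
iterated Poisson brackets related to the expansions of \cite{FGS,FKS}. For
pair interactions and a fixed number of particles, \cite{AFP} obtains rates
of convergence from those expansions and the de Finetti structure of the
limit. Another line of work, which also reaches singular interactions, derives
a Liouville equation for the limit points and then applies a uniqueness
theorem for its measure-valued solutions \cite{AN15,LP,AL,Rou}. We prove the
following theorem without any of these tools.

\begin{thm}[{\cite[Theorem 1.1]{AN11}}]\label{th.main}
Let $(\varrho_\eps)_{\eps\in(0,\bar\eps)}$ be normal states on $\H$ whose
only Wigner measure is $\mu_0$, and suppose that
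\begin{equation}\label{eq.hyp}
\lim_{\eps\to0}\Tr[\varrho_\eps\N^\alpha]
=\int_\Z|z|^{2\alpha}\,d\mu_0(z)<+\infty
\qquad\text{for every }\alpha\in\nz\,.
\end{equation}
Let $t\in\rz$ and $\mu_t=(\F_t)_*\mu_0$. Then:
\begin{description}
\item[(i)] $\mu_t$ is the only Wigner measure of
$(\varrho_\eps(t))_{\eps\in(0,\bar\eps)}$.
\item[(ii)] For every polynomial $b\in\P_{alg}(\Z)$,
$$
\lim_{\eps\to0}\Tr[\varrho_\eps(t)b^{Wick}]=\int_\Z b(\F_tz)\,d\mu_0(z)\,.
$$
\item[(iii)] For every $p\in\nz$, the reduced density matrices of
$\varrho_\eps(t)$ satisfy, in trace norm,
$$
\lim_{\eps\to0}\gamma^{(p)}_\eps(t)=
\frac{\int_\Z|z^{\otimes p}\ra\la z^{\otimes p}|\,d\mu_t(z)}
{\int_\Z|z|^{2p}\,d\mu_t(z)}\,.
$$
\end{description}
\end{thm}

\noindent\textbf{Comments:} In (iii) it is understood that
$\mu_0\neq\delta_0$, so that the quotient is defined. The unnormalized
matrices converge in every case. The proof of (i) uses \eqref{eq.hyp} only
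for $\alpha=1$, and (ii) and (iii) require in addition only bounds on the
higher moments. The method gives no rate, and it does use the boundedness of
the $\tilde Q_j$.

The idea is to regard the annihilation field as a single operator
$\ba:\H\to\Z\otimes\H$, which is bounded on $\{\N<R^2\}$. Equation
\eqref{eq.hartree} makes sense when the unknown is a bounded operator
$\K\to\Z\otimes\K$, for any Hilbert space $\K$, and the Heisenberg evolution
of $\ba$ solves it with no error term. The mean field limit thus becomes a
statement of continuous dependence on the initial data. Besides the
commutation relations, we use the Gram--Schmidt process, textbook facts on
strong resolvent convergence, and Gronwall's lemma.

This scheme is that of Braun and Hepp \cite{BH} and Dobrushin \cite{Dob} for
the Vlasov equation. Its closest quantum precursor known to us is the work of
Golse and Paul \cite{GP}. They find an exact equation for an operator-valued
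empirical measure, which contains the Hartree equation as a special case, and
they apply it to factorized data. Strong convergence of evolved Weyl operators
is the form in which Hepp \cite{Hep} treats coherent states, for which $\mu_0$
is a Dirac mass. For Gibbs states, Nam, Zhu and Zhu \cite{NZZ} compare the
GNS spaces with the $L^2$ space of the limit measure in the sense of Kuwae and
Shioya \cite{KS}, and then identify the dynamics by a Liouville equation. The
cut-off in $\N$ is already in \cite{AN11}. The argument behind
Proposition~\ref{pr.common}, an analogue of Skorokhod's representation
theorem, is classical in representation theory (see \cite[\S3.5]{Dix}). Our
contribution is to apply the scheme to the field $\ba$ in the $*$-strong
topology. This handles general states and all three conclusions at once.

\bigskip
\noindent\textbf{Outline:} Section~\ref{se.init} fixes the notation and turns
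the assumptions into the convergence of the field at time zero.
Section~\ref{se.dyn} propagates this convergence. Theorem~\ref{th.main} is
proved in Subsection~\ref{se.proof}, and Subsection~\ref{se.more} records
what else the proof gives. Two examples on the role of \eqref{eq.hyp} are
given in Section~\ref{se.ex}.

\section{Information contained in the initial data}\label{se.init}
After the definitions, we place all the states $\varrho_\eps$ in one Hilbert
space of functions on $\Z$. There the annihilation field converges to
multiplication by $z$.

\subsection{Fock space and Wick operators}
Scalar products are antilinear on the left, and $\S_n$ is the orthogonal
projection of $\Z^{\otimes n}$ onto $\sym{n}$. Operators between symmetric
tensor powers are extended by zero to the full tensor powers. On $\sym{n}$,
the operator $\d\Gamma(A)$ is defined by
$e^{-i\frac t\eps\d\Gamma(A)}=(e^{-itA})^{\otimes n}$.

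The \emph{annihilation field} is the closed operator
$\ba:\D(\N^{1/2})\to\Z\otimes\H$ which acts on $\sym{n}$ as $\sqrt{\eps n}$
times the inclusion $\sym{n}\subset\Z\otimes\sym{n-1}$. Thus
$$
\ba^*\ba=\N\,,\qquad a(f)=(\la f|\otimes I)\,\ba\,,\qquad
a^*(f)\psi=\ba^*(f\otimes\psi)\,.
$$
The operators $\Phi(\xi)=\frac1{\sqrt2}(a(\xi)+a^*(\xi))$ have self-adjoint
closures, and $W(\xi)=e^{i\Phi(\xi)}$ preserves $\D(\N^{1/2})$. We use the
commutation relations in the following standard forms
\cite[\S5.2.1]{BR}, where $\psi\in\D(\N^{1/2})$:
\begin{align}
\|a^*(f)\psi\|^2&=\|a(f)\psi\|^2+\eps|f|^2\|\psi\|^2\,,\label{eq.ccr}\\
W(\xi)W(\eta)&=e^{-\frac{i\eps}2{\rm Im}\la\xi,\eta\ra}\,W(\xi+\eta)\,,
\label{eq.weyl}\\
\ba\,W(\xi)\psi&=(I\otimes W(\xi))
\big(\ba\psi+\tfrac{i\eps}{\sqrt2}\,\xi\otimes\psi\big)\,.\label{eq.shift}
\end{align}

For a Hilbert space $\K$ and an operator $x:\K\to\Z\otimes\K$, define the
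powers $x^{(p)}:\K\to\Z^{\otimes p}\otimes\K$ by
$$
x^{(0)}=I\,,\qquad x^{(p+1)}=(I_{\Z^{\otimes p}}\otimes x)\,x^{(p)}\,.
$$
On $\sym{n}$, the operator $\ba^{(p)}$ vanishes if $n<p$, and otherwise
\begin{equation}\label{eq.ap}
\ba^{(p)}=\Big(\frac{\eps^p\,n!}{(n-p)!}\Big)^{1/2}\times
\big(\text{inclusion into }\Z^{\otimes p}\otimes\sym{n-p}\big)\,.
\end{equation}
The adjoint of this inclusion is $\S_n$. Note that
$\|\ba^{(p)}\psi\|\leq\|\N^{p/2}\psi\|$.

The space $\P_{p,q}(\Z)$ consists of the functions
$b(z)=\la z^{\otimes q},\tilde bz^{\otimes p}\ra$ with
$\tilde b\in\L(\sym{p},\sym{q})$, and $\P_{alg}(\Z)$ is the algebraic sum of
these spaces. The Wick quantization of $b\in\P_{p,q}(\Z)$ is
\begin{equation}\label{eq.wick}
b^{Wick}=(\ba^{(q)})^*\,(\tilde b\otimes I)\,\ba^{(p)}\,.
\end{equation}
By \eqref{eq.ap}, this is the usual operator
$\eps^{\frac{p+q}2}\frac{\sqrt{n!(n+q-p)!}}{(n-p)!}\,
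\S_{n+q-p}(\tilde b\otimes I)$ on $\sym{n}$, $n\geq p$. In particular
$Q^{Wick}$ is bounded and self-adjoint on each $\sym{n}$, so that $H_\eps$ is
self-adjoint and commutes with $\N$. The reduced density matrix of
$\varrho_\eps(t)$ is the trace class operator on $\sym{p}$ determined by
\begin{equation}\label{eq.rdm}
\Tr[\gamma_\eps^{(p)}(t)\,\tilde b]=
\frac{\Tr[\varrho_\eps(t)b^{Wick}]}{\Tr[\varrho_\eps(t)(|z|^{2p})^{Wick}]}\,,
\qquad b\in\P_{p,p}(\Z)\,.
\end{equation}

\subsection{Wigner measures}
For $\xi\in\Z$, put $\phi_\xi(z)=\sqrt2\,{\rm Re}\la\xi,z\ra$ and
$e_\xi=e^{i\phi_\xi}$.

\begin{definition}
A Borel probability measure $\mu$ on $\Z$ is the only Wigner measure of a
family $(\varrho_\eps)$ with
$\limsup_{\eps\to0}\Tr[\varrho_\eps\N]<+\infty$ if
\begin{equation}\label{eq.wig}
\lim_{\eps\to0}\Tr[\varrho_\eps W(\xi)]=\int_\Z e_\xi\,d\mu
\qquad\text{for every }\xi\in\Z\,.
\end{equation}
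\end{definition}
In \cite{AN08,AN11} the same notion is also expressed by
$\Tr[\varrho_\eps b^{Weyl}]\to\int b\,d\mu$, without extraction, for all
cylindrical Schwartz functions $b$. Here $b^{Weyl}$ is the integral of
$W(\sqrt2\pi\xi)$ against the Fourier transform of $b$, over a finite
dimensional subspace. This follows from \eqref{eq.wig} by dominated
convergence. Conversely, it says that \eqref{eq.wig} holds in the sense of
distributions on each such subspace. It then holds pointwise, since the
functions $\xi\mapsto\Tr[\varrho_\eps W(\xi)]$ are equicontinuous by
\eqref{eq.weyl} and the bound
$\|(W(\eta)-I)\psi\|\leq\sqrt2\,|\eta|\,\|(\N+\eps)^{1/2}\psi\|$.

A complex Borel measure on $\Z$ is determined by its finite dimensional
marginals, hence by its Fourier transform. So, for $g\in L^1(\Z,\mu)$,
\begin{equation}\label{eq.fourier}
\int_\Z e_\xi\,g\,d\mu=0\quad\text{for all }\xi\in\Z
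\qquad\Longrightarrow\qquad g=0\quad\mu\text{-a.e.}
\end{equation}

\subsection{Strong convergence of operators}
Bounded operators $Y_k$ converge \emph{$*$-strongly} to $Y$ if $Y_k\to Y$ and
$Y_k^*\to Y^*$ strongly. Self-adjoint operators $T_k$ converge to a
self-adjoint $T$ \emph{in the strong resolvent sense} if
$(T_k\pm i)^{-1}\to(T\pm i)^{-1}$ strongly, and one sign suffices. The next
lemma is textbook material.

\begin{lem}\label{le.res}
Let $T_k$ and $T$ be self-adjoint operators on one Hilbert space.
\begin{description}
\item[(a)] $T_k\to T$ in the strong resolvent sense if and only if
$e^{isT_k}\to e^{isT}$ strongly for all $s\in\rz$.
\item[(b)] In that case $g(T_k)\to g(T)$ strongly for bounded continuous $g$,
and also for $g=1_{(-R,R)}$ if $\pm R$ are not eigenvalues of $T$.
\item[(c)] In that case, if $u_k\in\D(T_k)$, $u_k\to u$ and $(T_ku_k)$ is
bounded, then $T_ku_k\to Tu$ weakly.
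\item[(d)] Let $\mathcal C\subset\D(T)$ be such that $(T+i)\mathcal C$ is
total. If for each $u\in\mathcal C$ there are $u_k\in\D(T_k)$ with $u_k\to u$
and $T_ku_k\to Tu$, then $T_k\to T$ in the strong resolvent sense.
\end{description}
\end{lem}
\proof
For (a) and (b), see \cite[Theorems VIII.19--21 and VIII.24]{RS}. In (c), let
$y$ be a weak limit point of $(T_k+i)u_k$. Passing to the limit in
$\la w,u_k\ra=\la(T_k-i)^{-1}w,(T_k+i)u_k\ra$ gives $u=(T+i)^{-1}y$. In (d),
the vector $(T_k+i)^{-1}(T+i)u-u_k$ has norm at most
$\|(T+i)u-(T_k+i)u_k\|$, so the resolvents converge on a total set.
\fin

\subsection{One Hilbert space for all the states}\label{se.common}
Fix a sequence $\eps_k\to0$ and let $(\varrho_\eps)$ satisfy \eqref{eq.wig}
with $\mu=\mu_0$. Diagonalizing $\varrho_{\eps_k}$ gives a unit vector
$\psi_k\in\H\otimes\ell^2$ such that
$\Tr[\varrho_{\eps_k}B]=\la\psi_k,(B\otimes I)\psi_k\ra$ for all
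$B\in\L(\H)$. Set
$$
\hat\H=\H\otimes\ell^2\otimes\ell^2\,,\qquad\K=L^2(\Z,\mu_0;\ell^2)\,.
$$
The last factor $\ell^2$ only serves to make $\K$ infinite dimensional.
Operators on $\H$ act on the first factor of $\hat\H$, and functions on $\Z$
act on $\K$ by multiplication. For $\xi\in\Z$ and $c\in\ell^2$, let
$$
v_k(\xi,c)=W(\xi)(\psi_k\otimes c)\in\hat\H\,,\qquad
v(\xi,c)=e_\xi\,c\in\K\,.
$$

\begin{prop}\label{pr.common}
There are unitary maps $V_k:\hat\H\to\K$ such that, for all $\xi$ and $c$,
$$
V_kv_k(\xi,c)\to v(\xi,c)\qquad\text{and}\qquad
V_kW(\xi)V_k^*\to e_\xi\quad\text{strongly}\,.
$$
\end{prop}
\proof
By \eqref{eq.weyl} and \eqref{eq.wig},
\begin{equation}\label{eq.gram}
\la v_k(\xi,c),v_k(\eta,c')\ra\to\la v(\xi,c),v(\eta,c')\ra\,.
\end{equation}
By \eqref{eq.fourier} the vectors $v(\xi,c)$ are total in the separable space
$\K$. So $\K$ has an orthonormal basis $(u_m)_{m\geq1}$ made of finite linear
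combinations of them. Let $u_{k,m}$ be the same combinations of the
$v_k(\xi,c)$. Then $\la u_{k,m},u_{k,m'}\ra\to\delta_{mm'}$.

Let $m_k$ be the largest $m\leq k$ for which $u_{k,1},\dots,u_{k,m}$ are
linearly independent, so that $m_k\to\infty$. Apply the Gram--Schmidt process
to these $m_k$ vectors, and complete the result to an orthonormal basis
$(\tilde u_{k,m})_{m\geq1}$ of $\hat\H$. By induction on $m$, we have
$\|\tilde u_{k,m}-u_{k,m}\|\to0$ for each $m$. Define
$V_k\tilde u_{k,m}=u_m$. By \eqref{eq.gram},
$$
\la u_m,V_kv_k(\xi,c)\ra=\la u_{k,m},v_k(\xi,c)\ra+o(1)\to\la u_m,v(\xi,c)\ra\,.
$$
Thus $V_kv_k(\xi,c)\to v(\xi,c)$ weakly. All these vectors have norm $\|c\|$,
so the convergence is strong. Finally $W(\xi)v_k(\eta,c)$ equals
$v_k(\xi+\eta,c)$ up to a phase tending to $1$. Hence the unitaries
$V_kW(\xi)V_k^*$ converge to $e_\xi$ on the total set of the $v(\eta,c)$.
\fin

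From now on we identify $\hat\H$ with $\K$ through $V_k$. We write $\ba_k$,
$\N_k$, $\Phi_k$, $W_k$, $U_k$ for the resulting operators at $\eps=\eps_k$.
Fix a unit vector $c_0\in\ell^2$. The vectors $\Psi_k=v_k(0,c_0)$ represent
the states $\varrho_{\eps_k}$, and they converge to the constant function
$\Psi=c_0$.

\subsection{Convergence of the field in a ball}
Let $\bz$ be the operator from $\K$ to
$\Z\otimes\K=L^2(\Z,\mu_0;\Z\otimes\ell^2)$ given by
$(\bz u)(z)=z\otimes u(z)$. For $R>0$, let $\Pi_k^R=1_{[0,R^2)}(\N_k)$, and
let $\Pi^R$ be multiplication by the indicator function of $\{|z|<R\}$. Call
$R$ \emph{admissible} if $\mu_0(\{|z|=R\})=0$. This excludes at most countably
many values.

\begin{prop}\label{pr.field}
Assume \eqref{eq.hyp} for $\alpha=1$. For every admissible $R$,
$$
\Pi_k^R\to\Pi^R\quad\text{strongly}\qquad\text{and}\qquad
\ba_k\Pi_k^R\to\bz\,\Pi^R\quad*\text{-strongly}\,.
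$$
\end{prop}
\proof
\textbf{1) Convergence on test vectors.} Let $v_k=v_k(\xi,c)$, $v=v(\xi,c)$
and $f\in\Z$. By \eqref{eq.shift} and the assumption,
\begin{equation}\label{eq.norms}
\|\ba_kv_k\|=\|c\|\,\Tr[\varrho_{\eps_k}\N]^{1/2}+O(\eps_k)\to\|\bz v\|\,.
\end{equation}
With \eqref{eq.ccr}, this shows that $\Phi_k(f)v_k$ is bounded. By
Proposition~\ref{pr.common} and Lemma~\ref{le.res}(a),(c), it converges weakly
to $\phi_fv$. Since $\sqrt2\,a(f)=\Phi(f)+i\Phi(if)$ and
$\sqrt2\,a^*(f)=\Phi(f)-i\Phi(if)$, we get
$$
a_k(f)v_k\to\la f,z\ra v\,,\qquad a_k^*(f)v_k\to\la z,f\ra v
\qquad\text{weakly}\,.
$$
The first limit and \eqref{eq.norms} give $\ba_kv_k\to\bz v$ weakly, and then
in norm. In particular $\|a_k(f)v_k\|\to\|\la f,z\ra v\|$, so by
\eqref{eq.ccr} the second limit also holds in norm.

\noindent\textbf{2) The cut-off.} On
$\K\oplus(\Z\otimes\K)=(\cz\oplus\Z)\otimes\K$, consider the self-adjoint
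operators
$$
T_k=\begin{pmatrix}0&\ba_k^*\\ \ba_k&0\end{pmatrix}\,,\qquad
T=\begin{pmatrix}0&\bz^*\\ \bz&0\end{pmatrix}\,.
$$
The second is multiplication by a self-adjoint operator $T(z)$ whose spectrum
lies in $\{0,\pm|z|\}$. So $\pm R$ are not eigenvalues of $T$. Part 1) says
that $T_k(\zeta\otimes v_k)\to T(\zeta\otimes v)$ for all
$\zeta\in\cz\oplus\Z$.

The vectors $(T+i)(\zeta\otimes v(\xi,c))$ are total. Indeed, let $u$ be
orthogonal to all of them. The function
$z\mapsto\la(T(z)-i)u(z),\zeta\otimes c\ra$ is integrable because
$|z|\in L^2(\mu_0)$, and it vanishes a.e. by \eqref{eq.fourier}. Letting
$\zeta$ and $c$ run through countable dense sets gives $(T(z)-i)u(z)=0$ a.e.,
so $u=0$.

By Lemma~\ref{le.res}(d),(b), the projections $P_k=1_{(-R,R)}(T_k)$ converge
strongly to $P=1_{(-R,R)}(T)$. Also $T_kP_k=g(T_k)P_k\to TP$ strongly, where
$g$ is any bounded continuous function with $g(s)=s$ on $[-R,R]$. Now
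$T_k^2=\N_k\oplus\ba_k\ba_k^*$, so $P_k$ is block diagonal with first block
$\Pi_k^R$. The off-diagonal blocks of the self-adjoint operator $T_kP_k$ are
therefore $\ba_k\Pi_k^R$ and its adjoint. The same holds for $P$ and $TP$,
with $\Pi^R$ and $\bz\,\Pi^R$.
\fin

\section{Mean field dynamics}\label{se.dyn}
We write the Hartree equation for operators, check that the quantum and
classical fields both solve it, and prove that solutions depend continuously
on their initial data.

\subsection{The Hartree equation for operators}
For a Hilbert space $\K$ and $x\in\L(\K,\Z\otimes\K)$, define
$G(x)\in\L(\K,\Z\otimes\K)$ by
\begin{equation}\label{eq.G}
G(x)=\sum_{j=2}^r j\,\big(I_\Z\otimes x^{(j-1)}\big)^*\,
(\tilde Q_j\otimes I)\,x^{(j)}\,.
\end{equation}
A \emph{solution of size $R$} is a $*$-strongly continuous map
$t\mapsto x(t)$ on $\rz$ such that $\|x(t)\|\leq R$ and
\begin{equation}\label{eq.op}
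e^{itA}x(t)=x(0)-i\int_0^te^{isA}G(x(s))\,ds\,.
\end{equation}
Here $e^{itA}$ acts on the factor $\Z$, and the integral is a strong one.

When $\K=\cz$, the unknown is a vector $z\in\Z$ and
$G(z)=\partial_{\bar z}Q(z)$, so \eqref{eq.op} is the integral form of
\eqref{eq.hartree}. In that case $G$ is Lipschitz on balls and $\la z,G(z)\ra$
is real. Hence the flow $\F_t$ is globally defined and continuous, and
$|\F_tz|=|z|$.

Returning to $\K=L^2(\Z,\mu_0;\ell^2)$, set
$$
\ba_k(t)=(I\otimes U_k(t)^*)\,\ba_k\,U_k(t)\,,\qquad
(\bz(t)u)(z)=\F_t(z)\otimes u(z)\,.
$$

\begin{lem}\label{le.sol}
Both $\ba_k(t)\Pi_k^R$ and $\bz(t)\Pi^R$ are solutions of size $R$.
\end{lem}
\proof
The bound and the $*$-strong continuity are clear in both cases. For
$\bz(t)\Pi^R$, equation \eqref{eq.op} is the classical equation at each point
of the ball $\{|z|<R\}$, and reads $0=0$ outside.

For the quantum field we may work in $\H$, because \eqref{eq.op} is preserved
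by tensoring with an identity and by unitary conjugation. On $\sym{n}$, the
term of degree $j$ of $Q^{Wick}$ is
$$
Q_j^{Wick}=\eps^j\sum\tilde Q_j^{\,i_1,\dots,i_j}\,.
$$
The sum runs over the ordered $j$-tuples of distinct indices in
$\{1,\dots,n\}$, which indicate the factors on which $\tilde Q_j$ acts. In
$\ba\,Q_j^{Wick}-(I\otimes Q_j^{Wick})\,\ba$, only the
$j\frac{(n-1)!}{(n-j)!}$ tuples containing $1$ remain. By symmetry, this
difference equals
$$
\sqrt{\eps n}\;\eps^j\,j\,\frac{(n-1)!}{(n-j)!}\,
(I\otimes\S_{n-1})(\tilde Q_j\otimes I)
$$
on $\sym{n}$ if $n\geq j$, and it vanishes if $n<j$. By \eqref{eq.ap}, it is
$\eps$ times the $j$-th term of $G(\ba)$. Hence
$$
\ba\,Q^{Wick}-(I\otimes Q^{Wick})\,\ba=\eps\,G(\ba)\,.
$$
Moreover $\ba$ intertwines the free evolutions $e^{-i\frac t\eps\d\Gamma(A)}$
and $e^{-itA}\otimes e^{-i\frac t\eps\d\Gamma(A)}$, and $Q^{Wick}$ is bounded
on each $\sym{n}$. So for $\psi\in\sym{n}\cap\D(H_\eps)$,
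$$
\frac{d}{dt}\,\big(e^{itA}\otimes U(t)^*\big)\,\ba\,U(t)\psi
=-i\,\big(e^{itA}\otimes U(t)^*\big)\,G(\ba)\,U(t)\psi\,.
$$
The projection $\Pi=1_{[0,R^2)}(\N)$ commutes with $U(t)$. Since $\ba$ and
$G(\ba)$ lower $\N$, we have $(\ba\Pi)^{(p)}=\ba^{(p)}\Pi$ and
$G(\ba\Pi)=G(\ba)\Pi$. Thus $x(t)=(I\otimes U(t)^*)\,\ba\Pi\,U(t)$ satisfies
$G(x(t))=(I\otimes U(t)^*)\,G(\ba)\,U(t)\Pi$. Integrating in time gives
\eqref{eq.op} on a dense subspace, hence everywhere.
\fin

\subsection{Continuity with respect to the initial data}
\begin{prop}\label{pr.stab}
Let $x_k$ and $x$ be solutions of size $R$ on one Hilbert space $\K$. If
$x_k(0)\to x(0)$ $*$-strongly, then $x_k(t)\to x(t)$ $*$-strongly for every
$t\in\rz$.
\end{prop}
\proof
For a bounded sequence of operators $(X_k)$ between two fixed Hilbert spaces,
put
$$
\sn{X_k}=\sup_{\|u\|\leq1}\ \limsup_{k\to\infty}\|X_ku\|\,.
$$
This is a seminorm, bounded by $\sup_k\|X_k\|$, and it vanishes exactly when
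$X_k\to0$ strongly. If $Y$ does not depend on $k$, then
\begin{equation}\label{eq.semi}
\sn{B_kX_kY}\leq\big(\sup_k\|B_k\|\big)\,\sn{X_k}\,\|Y\|\,,\qquad
\sn{I\otimes X_k}\leq\sn{X_k}\,.
\end{equation}
The first inequality is immediate. For the second, write
$u=\sum_mf_m\otimes u_m$ with $(f_m)$ orthonormal. Then
$\limsup_k\sum_m\|X_ku_m\|^2\leq\sn{X_k}^2\sum_m\|u_m\|^2$ by Fatou's lemma,
the terms being dominated by $\sup_k\|X_k\|^2\|u_m\|^2$.

Let
$$
\delta(t)=\sn{x_k(t)-x(t)}+\sn{x_k(t)^*-x(t)^*}\,.
$$
By \eqref{eq.op}, the maps $e^{itA}x_k(t)$ and $e^{itA}x(t)$ are Lipschitz in
norm, uniformly in $k$. The seminorm is invariant under multiplication by a
fixed unitary on either side, so $\delta$ is continuous.

The $j$-th term of $G(x)$ is $j$ times a product of $\tilde Q_j\otimes I$,
of $j$ factors $I\otimes x$, and of $j-1$ factors $I\otimes x^*$. In its
adjoint, the roles of $x$ and $x^*$ are exchanged. We apply \eqref{eq.semi} to
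the telescopic identity
$$
Y_k^1\cdots Y_k^m-Y^1\cdots Y^m
=\sum_{l=1}^mY_k^1\cdots Y_k^{l-1}\,(Y_k^l-Y^l)\,Y^{l+1}\cdots Y^m\,,
$$
where the factors to the right of the difference do not depend on $k$. With
$L=\sum_jj(2j-1)\|\tilde Q_j\|R^{2j-2}$, this gives
$$
\sn{G(x_k(s))-G(x(s))}+\sn{G(x_k(s))^*-G(x(s))^*}\leq L\,\delta(s)\,.
$$
Now subtract the equations \eqref{eq.op} for $x_k$ and $x$, and do the same
with their adjoints. Apply each difference to a fixed unit vector and take the
$\limsup$ of the norm. The integrands are uniformly bounded, so Fatou's lemma
yields
$$
\delta(t)\leq\delta(0)+L\,\Big|\int_0^t\delta(s)\,ds\Big|\,.
$$
Since $\delta(0)=0$, Gronwall's lemma gives $\delta(t)=0$ for all $t$.
\fin

\subsection{Proof of Theorem~\ref{th.main}}\label{se.proof}
It suffices to prove each limit along an arbitrary sequence $\eps_k\to0$, and
we use the identification of Subsection~\ref{se.common}.
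Proposition~\ref{pr.field}, Lemma~\ref{le.sol} and Proposition~\ref{pr.stab}
show that, for every $t\in\rz$ and every admissible $R$,
\begin{equation}\label{eq.key}
x_k^R:=\ba_k(t)\Pi_k^R\ \longrightarrow\ \bz(t)\Pi^R
\qquad*\text{-strongly}\,.
\end{equation}
All three statements follow from this.

\medskip
\noindent\textbf{Wigner measures.} Let $u\in\K$ have bounded support. Choose
admissible radii $R<R'$ with $u=\Pi^Ru$, and put $u_k=\Pi_k^Ru$, so that
$u_k\to u$. A creation operator raises $\N_k$ by $\eps_k$. Hence, as soon as
$R^2+\eps_k\leq R'^2$,
$$
U_k(t)^*\Phi_k(\xi)U_k(t)\,u_k
=\tfrac1{\sqrt2}\Big[(\la\xi|\otimes I)\,x_k^{R'}u_k
+(x_k^{R'})^*(\xi\otimes u_k)\Big]\,.
$$
By \eqref{eq.key}, this converges to $(\phi_\xi\circ\F_t)\,u$. The functions
with bounded support form a dense subspace of $\K$, which
$\phi_\xi\circ\F_t+i$ maps onto itself. So Lemma~\ref{le.res}(d),(a) gives
\begin{equation}\label{eq.egorov}
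U_k(t)^*W_k(\xi)U_k(t)\to e_\xi\circ\F_t\qquad\text{strongly}\,.
\end{equation}
Taking the expectation in $\Psi_k\to\Psi$, we obtain
$\Tr[\varrho_{\eps_k}(t)W(\xi)]\to\int e_\xi\,d\mu_t$. This is (i).

\medskip
\noindent\textbf{Wick observables.} For $p\in\nz$, let
$y_k^p=\ba_k(t)^{(p)}\Psi_k$, which is defined for large $k$, and let
$y^p=\bz(t)^{(p)}\Psi$, the function $z\mapsto(\F_tz)^{\otimes p}\otimes c_0$.
For admissible $R$, split
$$
y_k^p=(x_k^R)^{(p)}\Psi_k+\ba_k(t)^{(p)}(I-\Pi_k^R)\Psi_k\,.
$$
The operator $(x_k^R)^{(p)}$ is a product of bounded, strongly convergent
sequences. So the first term tends to $1_{\{|z|<R\}}\,y^p$. The squared norm
of the second term is at most $R^{-2}\,\Tr[\varrho_{\eps_k}\N^{p+1}]$. Letting
$k\to\infty$ and then $R\to\infty$ shows that $y_k^p\to y^p$ in norm. By
\eqref{eq.wick}, for $b\in\P_{p,q}(\Z)$,
$$
\Tr[\varrho_{\eps_k}(t)b^{Wick}]=\la y_k^q,(\tilde b\otimes I)y_k^p\ra
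\ \longrightarrow\ \la y^q,(\tilde b\otimes I)y^p\ra
=\int_\Z b(\F_tz)\,d\mu_0(z)\,.
$$
This is (ii).

\medskip
\noindent\textbf{Reduced density matrices.} The last convergence is uniform
over $\|\tilde b\|\leq1$. For $q=p$, it means by duality that the unnormalized
matrices converge in trace norm to
$\int|z^{\otimes p}\ra\la z^{\otimes p}|\,d\mu_t$. The denominator in
\eqref{eq.rdm} tends to $\int|z|^{2p}\,d\mu_t$, which is positive when
$\mu_0\neq\delta_0$. This is (iii).
\fin

\subsection{Further consequences}\label{se.more}
The same proof gives correlations at several times, under weaker assumptions.

\begin{cor}\label{co.more}
Let $\mu_0$ be the only Wigner measure of $(\varrho_\eps)$, and assume
\eqref{eq.hyp} for $\alpha=1$ only. Then (i) holds, and for all
$\xi_1,\dots,\xi_m\in\Z$ and $t_1,\dots,t_m\in\rz$,
$$
\lim_{\eps\to0}\Tr\Big[\varrho_\eps\prod_{l=1}^mU(t_l)^*W(\xi_l)U(t_l)\Big]
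=\int_\Z\prod_{l=1}^me_{\xi_l}(\F_{t_l}z)\,d\mu_0(z)\,.
$$
If moreover $\limsup_{\eps\to0}\Tr[\varrho_\eps\N^{M+1}]<+\infty$, then (ii)
holds on $\P_{p,q}(\Z)$ for $p,q\leq M$, and (iii) holds for $p\leq M$.
\end{cor}
\proof
Only the case $\alpha=1$ was used for \eqref{eq.key} and \eqref{eq.egorov},
and strong limits of unitaries can be multiplied. The proof of $y_k^p\to y^p$
used in addition a bound on $\Tr[\varrho_{\eps_k}\N^{p+1}]$ and the finiteness
of $\int|z|^{2p}\,d\mu_0$. The latter follows from
$$
\int_{\{|z|<R\}}|z|^{2p}\,d\mu_0=\lim_k\|(x_k^R)^{(p)}\Psi_k\|^2
\leq\limsup_k\Tr[\varrho_{\eps_k}\N^p]
$$
by letting $R\to\infty$.
\fin

\section{Examples}\label{se.ex}
Both examples use the coherent states $E(\zeta)$, $\zeta\in\Z$, obtained by
applying $W(\frac{\sqrt2}{i\eps}\zeta)$ to the vacuum. They satisfy
$\ba E(\zeta)=\zeta\otimes E(\zeta)$ and
$$
\la E(\zeta),W(\xi)E(\zeta)\ra=e^{-\eps|\xi|^2/4}e_\xi(\zeta)\,,\qquad
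\|(\N-|\zeta|^2)E(\zeta)\|^2=\eps|\zeta|^2\,.
$$

\subsection{Mixtures of coherent states}
Let $\mu_0$ be any Borel probability measure on $\Z$ with
$\int|z|^2\,d\mu_0<+\infty$, and let
$\varrho_\eps=\int|E(\zeta)\ra\la E(\zeta)|\,d\mu_0(\zeta)$. The only Wigner
measure of this family is $\mu_0$, and
$\Tr[\varrho_\eps\N]=\int|z|^2\,d\mu_0$. So Corollary~\ref{co.more} applies,
even when the higher moments are infinite.

\subsection{Loss of mass}
Bounds on the moments cannot replace the equality in \eqref{eq.hyp} for
$\alpha=1$. The obstruction is the dimensional defect of compactness of
\cite{AN08}. Take $A=0$ and $Q(z)=\frac12|z|^4$. Then
$\F_tz=e^{-it|z|^2}z$, $H_\eps=\frac12\N(\N-\eps)$ and
$U(t)^*a(\xi)U(t)=e^{-it\N}a(\xi)$.

Let $(f_k)_{k\geq0}$ be orthonormal, and let $E_k=E(f_0+f_k)$ at
$\eps=1/k$. These states have bounded moments and the Wigner measure
$\delta_{f_0}$, but the expectation of $\N$ equals $2$. With
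$\lambda=e^{-2it}\la\xi,f_0\ra$, the formulas above give
$(a(\xi)-\lambda)U(t)E_k\to0$. By the commutation relations
$(a^*(\xi)-\bar\lambda)U(t)E_k\to0$ as well, and therefore
$(W(\xi)-e^{i\sqrt2\,{\rm Re}\lambda})U(t)E_k\to0$. The Wigner measure at time
$t$ is thus the Dirac mass at $e^{-2it}f_0$, whereas $\F_tf_0=e^{-it}f_0$.

\end{document}
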